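\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.5cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Differential Transcendence for the Contact Process]{Differential Transcendence of the\\ Survival Probability of the Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
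\keywords{Contact process, directed percolation, algebraic differential equations, series expansions, $p$-adic valuations}

\begin{document}

\begin{abstract}
The contact process on $\ZZ$ is a basic model for the spread of an infection. It has one parameter, the infection rate $\lambda$. No formula for its survival probability $\theta(\lambda)$ has been found since Harris introduced it in 1974.

We prove that $\theta$ satisfies no algebraic differential equation. In particular it is neither algebraic nor D-finite, and it cannot be built from elementary, hypergeometric, elliptic or Painlev\'e functions. We prove the same for the high-density series of directed bond percolation on the square lattice, for every fixed value of the second bond probability.

The proof is arithmetic. We decompose the coefficients of the expansion of $\theta$ in $1/\lambda$ into contributions of words, and find the first word whose contribution has a given prime $p\equiv3\pmod 4$ in its denominator. This word makes the powers of $p$ in the denominators of $\theta$ grow faster than any differential equation allows.
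\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{The survival probability of the contact process.}
In the \emph{contact process} on $\ZZ$, each occupied site becomes vacant at rate $1$, and occupies each of its vacant neighbors at rate $\lambda$. The \emph{survival probability} $\theta(\lambda)$ is the probability that the process started from one occupied site never dies out. It is also the density of the upper invariant measure. It vanishes for $\lambda$ below a finite critical value $\lambda_c$ and is positive above it; see \cite{Ha} and \cite[Chapter VI]{Li}.

The contact process and its discrete-time version, directed percolation, are the standard models of a phase transition out of equilibrium. Their role is often compared to that of the Ising model. Unlike the planar Ising model, they have never been solved \cite{Hi}. Much of the numerical information about them comes from series expansions, such as those of Dickman and Jensen \cite{Di,JD} and of Baxter and Guttmann \cite{BG}. For the contact process the expansion begins
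\begin{equation}\label{eq:series}
1-\theta(\lambda)\ \sim\ \sum_{n\ge1}a_n\lambda^{-n}
=\frac1{2\lambda}+\frac1{4\lambda^2}+\frac1{4\lambda^3}+\frac9{32\lambda^4}+\frac{11}{32\lambda^5}+\cdots .
\end{equation}

\subsection{Differential transcendence.}
This paper settles the question of whether $\theta$ has a closed form, for a very wide notion of closed form.

A function or formal power series $f(x)$ is \emph{differentially algebraic} if $Q(x,f,f',\dots,f^{(d)})=0$ for some nonzero polynomial $Q$ with complex coefficients. Otherwise it is \emph{differentially transcendental}. Differentially algebraic functions include the algebraic functions, the D-finite functions (solutions of linear equations with polynomial coefficients), elliptic and modular functions, and the Painlev\'e transcendents. They are closed under field operations, composition, inversion, differentiation and integration; see \cite{Ru}. Onsager's free energy and the spontaneous magnetization of the planar Ising model are examples.

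\begin{theorem}\label{thm:contact} (Differential transcendence 1: The contact process.)\\
The survival probability of the contact process on $\ZZ$ is differentially transcendental.

More precisely, there is no nonzero complex polynomial $Q$ such that
\[
Q\bigl(\lambda,\theta(\lambda),\theta'(\lambda),\dots,\theta^{(d)}(\lambda)\bigr)=0
\]
for all sufficiently large $\lambda$.
\end{theorem}

The denominators displayed in \eqref{eq:series} are powers of $2$, but this pattern does not last. Theorem \ref{thm:contact} follows from the way in which it fails. Write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{thm:denominators} (Denominators of the series.)\\
For a prime $p\equiv3\pmod4$, let $N=(7p-5)/2$.
\begin{enumerate}
\item We have $v_p(a_n)\ge0$ for all $n<N$.
\item Fix $m\ge1$. If $p$ is large enough, then $v_p(a_{N+j})=-2j$ for at least one $j\in\{m,m+1\}$.
\end{enumerate}
\end{theorem}

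The method also applies to directed bond percolation on $\ZZ^2$. Each bond $(i,j)\to(i+1,j)$ is closed with probability $\eps$, and each bond $(i,j)\to(i,j+1)$ is closed with probability $q$, all independently. The \emph{high-density series} $\sum_n a_n(q)\eps^n$ is the formal expansion in $\eps$ of the probability that the cluster of the origin is finite. Its coefficients are rational functions of $q$.

\begin{theorem}\label{thm:percolation} (Differential transcendence 2: Directed percolation.)\\
For every fixed $q\in(0,1)$, the series $\sum_n a_n(q)\eps^n$ is differentially transcendental.
\end{theorem}

\noindent\textbf{A note on prerequisites.} The theory of the contact process is used only in Lemma \ref{lem:smooth}, which passes from $\theta$ to its series. The rest of the paper is elementary combinatorics and arithmetic.

\subsection{The relationship with the Guttmann--Enting test.}
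Guttmann and Enting \cite{GE} proposed a test for the solvability of a lattice model. One gives the two lattice directions different weights, expands in one of them, and examines the poles of the coefficients in the other. If the poles are dense on the unit circle, the model has no D-finite solution. Rechnitzer turned this test into a proof for self-avoiding polygons \cite{Re2} and for directed bond animals \cite{Re3}. Very recently, Tu \cite{Tu} and Li, Li, Qi and Sun \cite{LLQS} proved non-D-finiteness and differential transcendence theorems for the three-dimensional Ising model. Luo and Tian \cite{LT1,LT2} proved differential transcendence for the planar Ising model in a nonzero field, using the growth of droplets.

These arguments rely on a second parameter, such as an anisotropy or a field. Theorem~\ref{thm:percolation} belongs to the same tradition. In its proof, a primitive $b$-th root of unity is a pole of order $2m+1$ of $a_{3b-2+m}(q)$ when $b>m$. This matches Rechnitzer's upper bound for polygons, and our sets with $b$ blocks play the role of his $b$-sections.

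The contact process has no second parameter, so the test does not apply to it. We use prime numbers in place of roots of unity. The idea of detecting differential transcendence through denominators goes back to Hurwitz \cite{Hu}. The main difficulty is that the expected leading terms vanish, for two separate reasons (Lemmas \ref{lem:local} and \ref{lem:entry}), and we must identify the terms that survive.

\subsection{Outline}
In Section \ref{sec:reduction} we reduce Theorem \ref{thm:contact} to Theorem \ref{thm:denominators}. In Section \ref{sec:words} we express the coefficients $a_n$ in terms of words and develop some rules for computing with them. We prove Theorem \ref{thm:denominators} in Section \ref{sec:contact} and Theorem \ref{thm:percolation} in Section \ref{sec:percolation}. One step of the proof is a finite calculation with words of at most five letters, which we give in full in Section \ref{sec:computations}. Section \ref{sec:open} lists some open problems.

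\section{From differential equations to denominators}\label{sec:reduction}

\subsection{The extinction series.}
Rescale time so that births occur at rate $1$ and deaths at rate $\eps=1/\lambda$.

\begin{notation}
The \emph{blocks} of a finite set $A\subset\ZZ$ are its maximal intervals, and $k(A)$ is their number. A \emph{birth} is a pair of neighbors $x\in A$, $y\notin A$. It produces $B=A\cup\{y\}$, and we write $A\nearrow B$. A sum over $A\nearrow B$ has one term for each of the $2k(A)$ births.
\end{notation}

Let $f_n(A;\eps)$ be the probability that the process started from $A$ dies out after exactly $n$ deaths. This takes $2n-|A|$ jumps, so $f_n(A;\eps)$ is a finite sum of terms
\begin{equation}\label{eq:path}
\eps^n\prod_{i=1}^{2n-|A|}\frac1{2k(A_i)+\eps|A_i|},
\end{equation}
where the $A_i$ are the nonempty sets visited. Expanding at $\eps=0$ and summing over $n$ gives a formal power series, which we write as
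\[
u(A)=\sum_{n}2^{|A|-2n}\,U_n(A)\,\eps^n\ \in\QQ[[\eps]].
\]
We have $u(\emptyset)=1$, and $U_n(A)=0$ for $n<|A|$. We define $a_n=2^{1-2n}U_n(\{0\})$. Conditioning on the first jump gives
\[
(2k(A)+\eps|A|)\,u(A)=\sum_{A\nearrow B}u(B)+\eps\sum_{x\in A}u(A\setminus x),
\]
or equivalently
\begin{equation}\label{eq:Ext1}\tag{Ext1}
k(A)\,U_n(A)=\sum_{A\nearrow B}U_n(B)+\sum_{x\in A}U_{n-1}(A\setminus x)-2|A|\,U_{n-1}(A).
\end{equation}
Call $2n-|A|$ the \emph{weight} of $U_n(A)$. The terms in the two sums have weight one less than the left side, and the last term has weight two less. Hence \eqref{eq:Ext1} determines all the $U_n(A)$.

\subsection{From the function to the series.}

\begin{lemma}\label{lem:smooth}
The function $1-\theta(1/\eps)$ is smooth for small $\eps>0$. As $\eps\to0$, each of its derivatives has the corresponding derivative of $\sum a_n\eps^n$ as its asymptotic expansion.
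\end{lemma}

\begin{proof}
Fix $\eps_0<\min(1,1/\lambda_c)$ and let $0<\eps\le\eps_0$. We use the graphical construction. Let $\tau$ be the extinction time of the process started from $\{0\}$. Let $r_t$ be the rightmost occupied site of the process started from $(-\infty,0]$, and $l_t$ the leftmost one of the process started from $[0,\infty)$. We need two standard facts, for which see \cite{DG} and \cite[Chapter VI, Sections 2--3]{Li}:
\begin{itemize}
\item $\tau=\inf\{t:r_t<l_t\}$;
\item for $\eps=\eps_0$ there are $a,C,\gamma>0$ with $\PP(r_t<at)\le Ce^{-\gamma t}$ for all $t$.
\end{itemize}
By the first fact, $\PP(t<\tau<\infty)\le2\,\PP(r_s<0\text{ for some }s>t)$. The right side increases with $\eps$. If $r_s<0$ for some $s\in(i-1,i]$, then either $r_i<ai$, or the edge jumps to the right at least $ai$ times in that interval. Such jumps occur at rate $1$. Summing over $i$, we get $\PP(t<\tau<\infty)\le C'e^{-\gamma't}$, uniformly in $\eps\le\eps_0$.

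Write $f_n=f_n(\{0\};\eps)$ and take $t=(n/\eps)^{1/4}\ge1$. Suppose the process dies out after exactly $n$ deaths. Then $t<\tau<\infty$, or the process leaves $[-2t,2t]$ before time $t$, or the box $[-2t,2t]\times[0,t]$ contains at least $n$ death marks. The first two events have probability exponentially small in $t$. The third has probability at most $(5e\eps t^2/n)^n=(5e\sqrt{\eps/n}\,)^n$. So for every $K$ there are $C_K$ and $n_K\ge K$ such that
\[
f_n\le C_K(\eps/n)^K\qquad(n\ge n_K).
\]

The term \eqref{eq:path} is a product of $3n-1$ positive factors $g$, each satisfying $|g^{(j)}|\le j!\,\eps^{-j}g$. Hence $|f_n^{(j)}|\le j!\,(3n/\eps)^jf_n$. For $K\ge j+2$, the sum $\sum_{n\ge n_K}f_n^{(j)}$ therefore converges uniformly and is $O(\eps^{K-j})$. The finitely many remaining $f_n$ are rational functions, regular at $0$. Since $1-\theta(1/\eps)=\sum_nf_n$ and $K$ is arbitrary, the lemma follows.
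\end{proof}

\subsection{Denominators of differentially algebraic series.}
The next lemma is a form of Hurwitz's argument \cite{Hu}.

\begin{lemma}\label{lem:hurwitz}
Let $K\subset\CC$ be a field, and let $f=\sum c_n\eps^n\in K[[\eps]]$ be differentially algebraic. There are a nonzero $P\in K[X]$, an integer $r\ge0$ and a finite set $E\subset K$ with the following property. If $N>r+j$, and $\OO$ is a subring of $K$ containing $E$ and $c_0,\dots,c_{N-1}$, then
\[
P(N)P(N+1)\cdots P(N+j)\,c_{N+j}\in\OO .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\eps\,d/d\eps$. Series in $K[[\eps]]$ that are linearly dependent over $\CC$ are linearly dependent over $K$. So there is a nonzero $Q\in K[\eps,Y_0,\dots,Y_d]$ with $Q[f]:=Q(\eps,f,\vartheta f,\dots,\vartheta^df)=0$. Choose $Q$ of minimal total degree in the $Y_i$, and put $Q_i=\partial Q/\partial Y_i$. Then the series $Q_i[f]$ are not all zero. Let $r$ be the least of their orders, let $P(X)=\sum_iX^i\,[\eps^r]Q_i[f]$, and let $E$ be the set of coefficients of $Q$.

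Write $f=g+h$ with $g=\sum_{n<N}c_n\eps^n$. Then
\[
0=Q[g]+\sum_iQ_i[g]\,\vartheta^ih+O(\eps^{2N}).
\]
Here $Q[g]$ and $Q_i[g]$ have coefficients in $\OO$, and $Q_i[g]\equiv Q_i[f]\pmod{\eps^N}$. The coefficient of $\eps^{N+j+r}$ shows that
\[
P(N+j)\,c_{N+j}\in\OO+\OO c_N+\dots+\OO c_{N+j-1}.
\]
The claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}, assuming Theorem \ref{thm:denominators}]
Suppose $\theta$ satisfies an algebraic differential equation for large $\lambda$. Then so does $1-\theta(1/\eps)$ for small $\eps$, and by Lemma \ref{lem:smooth} so does the series $\sum a_n\eps^n$. Apply Lemma \ref{lem:hurwitz} with $K=\QQ$, and fix $m>\deg P$.

Let $p\equiv3\pmod4$ be a large prime and $N=(7p-5)/2$. For $0\le i\le m+1$ we have $N+i=(i-\frac52)+\frac{7p}2$. So for large $p$, the number $v_p(P(N+i))$ is the multiplicity of $i-\frac52$ as a root of $P$. These multiplicities sum to at most $\deg P$. By Theorem \ref{thm:denominators}(1) we may take $\OO=\ZZ_{(p)}$, and we get $v_p(a_{N+j})\ge-\deg P$ for $j\le m+1$. This contradicts Theorem \ref{thm:denominators}(2).
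\end{proof}

\section{Decomposition of the series into words}\label{sec:words}

The recursion \eqref{eq:Ext1} divides by $p$ whenever it meets a set with $p$ blocks. Most of these divisions cancel, because blocks that never interact evolve independently. To see the cancellations we record where the deaths take place.

\subsection{Budgets and words.}
A \emph{budget} is a finitely supported function $\nn:\ZZ\to\ZZ$. Let $|\nn|$ be the sum of its values, and $\ee_x$ the indicator function of $x$. Set $U(A,\nn)=0$ unless $\nn\ge\sum_{x\in A}\ee_x$. Set $U(\emptyset,\mathbf 0)=1$, and $U(\emptyset,\nn)=0$ for $\nn\ne\mathbf 0$. Define the other values, by induction on the weight $2|\nn|-|A|$, through
\begin{equation}\label{eq:Ext2}\tag{Ext2}
k(A)\,U(A,\nn)=\sum_{A\nearrow B}U(B,\nn)+\sum_{x\in A}\bigl(U(A\setminus x,\nn-\ee_x)-2\,U(A,\nn-\ee_x)\bigr).
\end{equation}
This identity holds trivially in the cases that we set by hand.

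\begin{lemma}\label{lem:factor}
Suppose $\nn\ge\sum_{x\in A}\ee_x$. Then $U(A,\nn)=\prod_IU(A\cap I,\nn|_I)$, where $I$ runs over the blocks of the support of $\nn$. Moreover $U_n(A)=\sum_{|\nn|=n}U(A,\nn)$.
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$, and we use induction on the weight. Births outside the support contribute $0$ to \eqref{eq:Ext2}. Every other term changes just one block $I$. By induction, and by \eqref{eq:Ext2} for $(A\cap I,\nn|_I)$, the terms that change $I$ add up to $k(A\cap I)$ times the claimed product. Since $\sum_Ik(A\cap I)=k(A)$, the first claim follows.

In particular $U(A,\nn)=0$ unless every $I$ meets $A$, so the sum over $|\nn|=n$ is finite. It satisfies \eqref{eq:Ext1} with the right initial values.
\end{proof}

\begin{definition}
Encode a pair $(A\cap I,\nn|_I)$ as a \emph{word} $w$ with one letter for each site of $I$. The letter is $n$ if the site is occupied and has budget $n$, and $\bar n$ if it is vacant and has budget $n$. We abbreviate $\bar1$ to $0$. The letter $n$ has weight $2n-1$, the letter $\bar n$ has weight $2n$, and the weight of a word is the sum of the weights of its letters. We write $\br w=U(A\cap I,\nn|_I)$ and $k(w)=k(A\cap I)$.
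\end{definition}

The empty word has value $1$. Any other word with no occupied letter has value $0$. Reversing a word does not change its value. The recursion becomes
\begin{equation}\label{eq:Ext3}\tag{Ext3}
k(w)\br w=\sum_{w\nearrow w'}\br{w'}+\sum_{w=v1v'}\br v\br{v'}+\sum_{\substack{w=v\,n\,v'\\ n\ge2}}\Bigl(\br{v\,\overline{n-1}\,v'}-2\br{v\,(n-1)\,v'}\Bigr).
\end{equation}
In the first sum a letter $\bar n$ is changed to $n$, once for each of its occupied neighbors.

\begin{example}\label{ex:constants}
We have $\br1=1$, $\br2=-2$, $\br{11}=\br{10}=2$, $\br{12}=-4$, $\br{02}=-8$, and
\begin{gather*}
\br{111}=5,\qquad\br{110}=\br{101}=\br{100}=7,\qquad\br{010}=14,\\
\br{121}=-11,\qquad\br{120}=-26,\qquad\br{020}=-80.
\end{gather*}
\end{example}

\subsection{Boundary letters.}
We will deduce identities for long words from identities for short words with parameters. Let $s,t\ge1$ be real. We allow a word to begin with a \emph{boundary letter} $L=L_s$, or to end with a boundary letter $R=R_t$, or both. These letters behave in \eqref{eq:Ext3} exactly like the letter $1$, except that $L$ adds $s-1$ to $k(w)$ and $R$ adds $t-1$. The resulting values are rational functions of $s$ and $t$.

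For a word $v$, consider the terms of \eqref{eq:Ext3} for $v1$ that act on a letter of $v$. Their sum has the form $\sum c_{v'}\br{v'1}$, where each $v'$ has smaller weight than $v$. Define a linear operator on formal combinations of words by
\[
Mv=k(v1)\,v-\sum c_{v'}\,v'.
\]
It is triangular with respect to weight, and its eigenvalues are at least $1$. We extend $\br{\cdot}$ linearly.

\begin{lemma}\label{lem:subst}
Let $v$ and $w$ be words, where $v$ may begin and $w$ may end with a boundary letter. If $\br{L_sw}=\phi(s)$, then $\br{v1w}=\br{\phi(M)v}$. Also $\br{vR}=\br{(M+t-1)^{-1}v}$.
\end{lemma}

\begin{proof}
Put $r=k(1w)-1\ge0$. The recursions for $Lw$ and $v1w$ read
\begin{align*}
(s+r)\br{Lw}&=\br w+\sum c_{w'}\br{Lw'},\\
\br{((M+r)v)\,1w}&=\br v\br w+\sum c_{w'}\br{v1w'},
\end{align*}
with the same coefficients $c_{w'}$, and with each $w'$ of smaller weight than $w$. Replace $v$ by $(M+r)^{-1}v$ in the second line, and use induction on the weight of $w$. The last claim holds because the recursion for $vR$ reads $\br{((M+t-1)v)R}=\br v$.
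\end{proof}

So a linear identity among the values $\br{Lw}$, with coefficients independent of $s$, stays true when $L$ is replaced by $v1$. By symmetry, the same holds for $R$.

\subsection{Two local computations.}
The first computation shows that a word containing the consecutive letters $101$ can be evaluated without any division.

\begin{lemma}\label{lem:local}
We have
\[
\br{L0R}=2\br{L1R}+\br{L0}\br R+\br L\br{0R}+2\br L\br R-\bigl(\br{L1}+\br L\bigr)\bigl(\br{1R}+\br R\bigr).
\]
The identity remains true if $L$ is replaced by $v1$, or $R$ by $1v'$, or both.
\end{lemma}

\begin{proof}
Put $x=1/s$ and $y=1/t$. Then $\br L=x$, $\br{L1}=x+x^2$, $\br{L0}=x^2+x^3$, and
\begin{align*}
(s+t-1)\br{L1R}&=x+x^2+xy+y+y^2,\\
(s+t)\br{L0R}&=2\br{L1R}+x^2+x^3+y^2+y^3.
\end{align*}
Hence $(s+t)(\br{L0R}-2\br{L1R})=x^3+y^3-(x+y)^2-2(x+y)$. Since $s+t=(x+y)/xy$, we get
\[
\br{L0R}-2\br{L1R}=xy\,(x^2-xy+y^2-x-y-2).
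\]
This is the stated identity. The last sentence follows from Lemma \ref{lem:subst}.
\end{proof}

The second computation shows that no such cancellation occurs for $10201$. We prove it in Section \ref{sec:computations}.

\begin{lemma}\label{lem:residue}
The function $H(s,t)=(s+t+1)\br{L020R}$ is a polynomial in the reciprocals of $s$, $s+1$, $t$, $t+1$, $s+t-1$ and $s+t$. On the line $s+t+1=0$ it equals
\[
\kappa(s)=-\frac{s^2+(s+1)^2}{s^4(s+1)^4}.
\]
\end{lemma}

\section{Growth of denominators: the contact process}\label{sec:contact}

Fix a prime $p\equiv3\pmod4$. In this section \emph{integral} means lying in $\ZZ_{(p)}$. We first find the lightest word that is not integral, and then follow its effect through \eqref{eq:Ext1}.

\begin{notation}
The \emph{comb} is $C=\{0,2,\dots,2p-2\}$. For $1\le j\le p$, let $C_j$ be the set obtained by widening the $j$-th block of $C$ to two sites, keeping all gaps of length one. The \emph{critical word} is $w_p=(1020)^{(p-1)/2}\,1$. It has weight $4p-3$, and its occupied sites form a comb.
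\end{notation}

\subsection{The first non-integral word.}

\begin{proposition}\label{prop:integral}
If $w\ne w_p$ has weight at most $4p-3$, then $\br w$ is integral.
\end{proposition}

\begin{proof}
Use induction on the weight. If $w$ contains the consecutive letters $101$, Lemma \ref{lem:local} expresses $\br w$ as an integer polynomial in the values of lighter words. If $k(w)=0$ there is nothing to prove, and if $0<k(w)<p$ we use \eqref{eq:Ext3}.

Suppose then that $w$ avoids $101$ and has $k\ge p$ blocks. Each block has weight at least $1$, and each of the $k-1$ gaps between blocks has weight at least $2$. Call the weight beyond these $3k-2$ units the excess. A gap other than the single letter $0$ has excess at least $2$. A gap equal to $0$ is adjacent to a letter $n\ge2$. Such a letter contributes excess at least $2$ and is adjacent to at most two gaps. So the excess is at least $k-1$, and $w$ has weight at least $4k-3$.

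Therefore $k=p$, and all these estimates are equalities. Thus all blocks are single letters, all gaps are $0$, each gap is adjacent to exactly one $2$, and $w$ begins and ends with $1$. This forces $w=w_p$.
\end{proof}

\begin{proposition}\label{prop:exit}
We have $v_p\br{w_p}=-1$.
\end{proposition}

\begin{proof}
Let $G_j(t)=\br{(1020)^jR}$. We claim that the poles of $G_j$ lie in $\{0,-1,\dots,-2j\}$, and that $-2j$ is a simple pole with residue $\kappa(1)\kappa(3)\cdots\kappa(2j-1)$. This is true for $G_0=1/t$.

Assume the claim for $j$, and write $G_j(t)=\sum c_{l,i}\,(t+l)^{-i-1}$. Lemma \ref{lem:subst} and the Jordan decomposition of $M$ give
\[
G_{j+1}(t)=\sum_{l,i}c_{l,i}\,\frac{(-1)^i}{i!}\,\frac{\partial^i}{\partial s^i}\,\frac{H(s,t)}{s+t+1}\bigg|_{s=l+1}.
\]
By Lemma \ref{lem:residue}, the term $(l,i)$ has its poles in $\{0,-1,\dots,-l-2\}$. So only the term $(2j,0)$ has a pole at $-2j-2$. That pole is simple, with residue $c_{2j,0}\,\kappa(2j+1)$. This proves the claim.

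Now take $j=(p-1)/2$. A word of length at most $2p-1$ has at most $p$ blocks. By \eqref{eq:Ext3} and Proposition \ref{prop:integral}, $G_j$ is therefore a polynomial with integral coefficients in $1/t,\dots,1/(t+p-1)$. The numbers $0,\dots,p-1$ are distinct modulo $p$, so all the $c_{l,i}$ are integral. Hence
\[
\br{w_p}=G_j(1)\in\frac{\kappa(1)\kappa(3)\cdots\kappa(p-2)}p+\ZZ_{(p)}.
\]
Since $-1$ is not a square modulo $p$, the number $\kappa(s)$ is a unit for $1\le s\le p-2$.
\end{proof}

Combining the two propositions with Lemma \ref{lem:factor} gives the following.

\begin{corollary}\label{cor:terminal}
Every $U_n(A)$ of weight at most $4p-3$ is integral, unless the weight is exactly $4p-3$ and $A$ is a translate of $C$. In that case $U_n(A)-\br{w_p}$ is integral, and $v_p(U_n(A))=-1$.
\end{corollary}

\subsection{Reaching a set with $p$ blocks.}\label{sec:entry}
A \emph{hole} of a nonempty set $A$ is a vacant site between $\min A$ and $\max A$. The \emph{height} $\ell(A)$ is $|A|$ plus twice the number of holes. We will use two facts.
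\begin{itemize}
\item We have $\ell(A)\ge3k(A)-2$. Up to translation, $C$ is the only set with $p$ blocks and height $3p-2$, and the $C_j$ are the only ones with $p$ blocks and height $3p-1$.
\item A birth outside $[\min A,\max A]$, or the death of a site other than $\min A$ and $\max A$, raises the height by one. Every other birth or death lowers it or empties the set.
\end{itemize}
A path $A_0,\dots,A_r$ of births and deaths is \emph{direct} if each step raises the height. Let
\[
\alpha(A)=\sum\frac1{k(A_0)\,k(A_1)\cdots k(A_{r-1})},
\]
summing over the direct paths from $\{0\}$ to a translate of $A$. Equivalently, we may sum over the direct paths from any singleton to $A$.

\begin{lemma}\label{lem:entry}
The numbers $\alpha(C)$ and $\alpha(C_j)$ are integral, and $\alpha(C_1)=\alpha(C_p)$. Modulo $p$ we have $\alpha(C)\equiv0$, and $\alpha(C_j)\equiv2$ for $2\le j\le p-1$.
\end{lemma}

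\begin{proof}
Let $A$ be $C$, or $C_j$ with $2\le j\le p-1$. A \emph{bond} is a pair of neighbors in $[\min A,\max A]$. Read a direct path to $A$ backwards. It fills the $p-1$ holes and removes the bonds from the outside in, and a bond can be removed only when both its ends are occupied. The last bond $e$ can be removed in two ways, each with factor $1$.

Fix $e$. The other $\ell(A)-2$ steps are subject to two rules. A bond is removed after the adjacent bond on the side away from $e$. A hole is filled before the removal of whichever of its two bonds is farther from $e$. These rules define a rooted forest, in which each step comes after its descendants. A step contributes the factor $1/(p-h)\equiv-1/h$, where $h$ is the number of holes filled up to and including that step. The first step fills a hole, so $1\le h\le p-1$.

The sum of $\prod1/h$ over all admissible orders equals $\prod_f1/h_e(f)$, where $h_e(f)$ is the number of fillings among the step $f$ and its descendants. This is the weighted hook formula for forests. It follows by induction, since the last step is a root and the numbers $h_e$ of the roots add up to the total number of fillings. Fillings have $h_e=1$, so
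\[
\alpha(A)\equiv2\,(-1)^{\ell(A)}\sum_e\ \prod_{\text{bonds }f\ne e}\frac1{h_e(f)}\pmod p.
\]

The number $h_e(f)$ depends on $e$ only through the side of $e$ on which $f$ lies. If $f$ touches the $i$-th hole, it is $i$ when $f$ is to the left of $e$, and $p-i\equiv-i$ when $f$ is to the right. So the two terms in which $e$ touches the $i$-th hole cancel. For $A=C$ no term remains. For $A=C_j$ one term remains, in which $e$ is the wide block. It equals $1/(p-1)!^2\equiv1$, and $\ell(C_j)$ is even.

Finally, symmetry gives $\alpha(C_1)=\alpha(C_p)$. On a direct path to $C_1$, every earlier set has fewer than $p$ blocks or is a comb. The paths through a comb contribute $\alpha(C)/p$, which is integral.
\end{proof}

\subsection{Walks among sets with $p$ blocks.}

\begin{lemma}\label{lem:walks}
Let $m\ge1$ and $p>2m$. Let $W_j$ be the number of paths of $2m-1$ births and deaths from $C_j$ to a translate of $C$ in which every set has $p$ blocks. Then
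\[
W_j=W_{p+1-j}=\frac{(2m-1)!}{(m-j)!\,(2j-1)!}\qquad(1\le j\le m),
\]
and all other $W_j$ vanish.
\end{lemma}

\begin{proof}
A set with $p$ blocks has $2p$ \emph{walls}, the half-integers that separate an occupied site from a vacant one. A step that preserves the number of blocks moves one wall to a free adjacent position, and each such move arises exactly once. The moves are reversible, so we may count paths from $C$ to translates of $C_j$.

The walls of $C$ are consecutive. In $2m-1$ steps, only the outermost $2m-1$ walls on each side can move. Their outward displacements form two partitions, and each step adds or removes one box. The translates of $C_j$ that can be reached have a column of $2j-1$ boxes on the left or of $2(p-j)+1$ boxes on the right, and the empty partition on the other side.

The up and down operators of Young's lattice satisfy $DU-UD=1$, and hence $e^{\tau(U+D)}=e^{\tau^2/2}e^{\tau U}e^{\tau D}$; see \cite{St}. So the walks from the empty partition to a column of $r\ge0$ boxes have exponential generating function $e^{\tau^2/2}\tau^r/r!$. For the two sides together we get $e^{\tau^2}\tau^{r}/r!$, and we extract the coefficient of $\tau^{2m-1}/(2m-1)!$.
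\end{proof}

\subsection{The denominators of the series.}

\begin{proof}[Proof of Theorem \ref{thm:denominators}]
Since $p$ is odd, $a_n$ and $U_n(\{0\})$ have the same valuation. Apply \eqref{eq:Ext1} repeatedly to $U_n(\{0\})$, and stop as soon as the weight is at most $4p-3$. This gives a sum over paths of sets. A step from $A$ contributes an integer divided by $k(A)$, and the end of the path contributes a value covered by Corollary \ref{cor:terminal}. Paths that reach $\emptyset$ contribute $0$.

Define the \emph{time} along a path to be the weight lost so far. A set $A$ visited at time $i$ satisfies
\[
\ell(A)\le i+1,\qquad \ell(A)\equiv i+1\pmod2,
\]
with $\ell(A)=i+1$ only if the path so far is direct. In particular, no set with $p$ or more blocks occurs before time $3p-3$.

(1) If $n<N$, the initial weight is at most $7p-8$, so every path stops by time $3p-4$. All its factors are integral.

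(2) Let $n=N+m$, with $m\ge1$ and $p>2m$. The weight $4p-3$ corresponds to time $3p-3+2m$. Every set visited has fewer than $2p$ blocks. So a path can acquire a factor of valuation $-1$ only at the $2m+1$ times from $3p-3$ to $3p-3+2m$. To do so it must be at a set with $p$ blocks, and at the last of these times it must be at a comb.

A path with $p$ blocks at time $3p-3$ is at a comb. Group such paths according to their continuation, up to translation. In each group the initial segments contribute $\alpha(C)\equiv0$, which cancels the factor $1/p$ at time $3p-3$. Thus $v_p(U_n(\{0\}))\ge-2m$.

Modulo $p^{-2m+1}\ZZ_{(p)}$, we need only keep the paths that acquire a factor of valuation $-1$ at each of the other $2m$ times. Such a path is at a translate of some $C_j$ at time $3p-2$, and continues as in Lemma \ref{lem:walks}. Using Lemma \ref{lem:entry}, we get
\begin{equation}\label{eq:Ext4}\tag{Ext4}
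\begin{aligned}
p^{2m}\,U_{N+m}(\{0\})&\equiv p\br{w_p}\sum_{j=1}^p\alpha(C_j)W_j\\
&\equiv p\br{w_p}\cdot\frac{2\,(2m-1)!}{(m-1)!}\,\bigl(\alpha(C_1)+\gamma_m\bigr)\pmod p,
\end{aligned}
\end{equation}
where
\[
\gamma_m=2\sum_{j=2}^m\frac{(m-1)!}{(m-j)!\,(2j-1)!}.
\]
The factor in front of $\alpha(C_1)+\gamma_m$ is a unit. The rational numbers $\gamma_m$ do not depend on $p$, and they are strictly increasing. So for fixed $m$ and large $p$ we have $\gamma_m\not\equiv\gamma_{m+1}\pmod p$. Then \eqref{eq:Ext4} is nonzero for at least one of $m$ and $m+1$.
\end{proof}

\section{Growth of denominators: directed percolation}\label{sec:percolation}

The proof of Theorem \ref{thm:percolation} has the same structure, with $1-q^{k(A)}$ in place of $k(A)$. It is simpler, because the leading terms do not vanish.

Let $A_i$ be the set of rows $j$ such that the cluster of the origin enters $(i,j)$ along a horizontal bond, with $A_0=\{0\}$. This is a Markov chain, and almost surely the cluster is finite exactly when the chain reaches $\emptyset$. A step has two stages. First $A$ grows to a finite set $B\supseteq A$, each of whose blocks has its lowest point in $A$. This has probability $(1-q)^{|B\setminus A|}q^{k(B)}$. Then each element of $B$ dies with probability $\eps$.

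As in Section \ref{sec:reduction}, grouping by the number of deaths gives a formal extinction series $\sum_nu_n(A)\eps^n$, and $a_n(q)=u_n(\{0\})$. Conditioning on the first step gives
\begin{equation}\label{eq:DP}
(1-q^{k(A)})\,u_n(A)=\sum(1-q)^{|B\setminus A|}q^{k(B)}(-1)^i\binom{|A'|}{i}\,u_{n-|B\setminus A'|-i}(A').
\end{equation}
The sum is over $B$ as above, $A'\subseteq B$ and $i\ge0$, with $(B,A',i)\ne(A,A,0)$. Each term lowers the weight by $|B\setminus A|+|B\setminus A'|+2i$, and raises the height by at most that amount.

\begin{proposition}\label{prop:DP}
Let $v$ be a discrete valuation of $\QQ(q)$ for which $q$ is a unit whose residue has finite order $b\ge2$. Let $0\le m<b$, and assume that the residue characteristic is $0$ or greater than $2m$. Then $v(a_n(q))\ge0$ for $n<3b-2$, and
\[
v\bigl(a_{3b-2+m}(q)\bigr)=-(2m+1)\,v(1-q^b).
\]
\end{proposition}

\begin{proof}
Here \emph{integral} refers to $v$, and the comb is $C=\{0,2,\dots,2b-2\}$. Put $\pi=1-q^b$.

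\medskip
\noindent\emph{Step 1. Integrality.}
Give row $y$ its own death probability $\eps_y$, and let $u(A,\nn)$ be the coefficient of $\prod\eps_y^{\nn(y)}$ in the extinction series. These numbers satisfy the refinement of \eqref{eq:DP} by budgets. A history that dies out has a death in every row it visits. So only histories that avoid the rows with $\nn(y)=0$ contribute. The two sides of such a row are independent, so $u(A,\nn)$ factors over the blocks of the support of $\nn$.

If the support is an interval and $k(A)\ge b$, the weight is at least $\ell(A)\ge3b-2$. Equality holds only for $(C,\mathbf 1)$ and its translates, where $\mathbf 1$ is the indicator function of $[0,2b-2]$. By induction, every other $u(A,\nn)$ of weight at most $3b-2$ is integral.

\medskip
\noindent\emph{Step 2. The value $u(C,\mathbf 1)$ is a unit divided by $\pi$.}
In a contributing history, each row of $[0,2b-2]$ is occupied during one interval of columns. Suppose three consecutive rows, the middle one odd, are occupied during $[0,S]$, $[c,c+d]$ and $[0,T]$. Then $c\le S$, and the vertical bonds between them contribute
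\[
(1-q)\,q^{\,c+\max(S-c-d,\,0)+\#\{i\,:\,c\le i\le c+d,\ i>T\}}.
\]
Let $\mathcal K(S,T)$ be the sum of these terms over $0\le c\le S$ and $d\ge0$. Put $E_1(T)=q^{T+1}$ and $E_{j+1}(S)=\sum_{T\ge0}\mathcal K(S,T)E_j(T)$, and let $\hat E_j(z)=\sum_SE_j(S)z^S$. Then $u(C,\mathbf 1)=\hat E_b(1)$.

Summing geometric series, first in $T$ and then in $S-c$ and $c$, gives
\begin{equation}\label{eq:kernel}
\sum_{S,T}\mathcal K(S,T)\,z^S\xi^T=(1-q)\left(\frac{X_0^*(z)}{1-qz}+\frac{X_1^*(z)}{1-q\xi z}\right),
\end{equation}
where
\begin{gather*}
X_0(z)=\frac{q}{(1-\xi)(1-qz)},\qquad X_1(z)=\frac{1-q}{(1-\xi)(1-qz)(1-\xi z)},\\
X^*(z)=\frac1{1-z}\left(X(1)-\frac{(1-q)z}{1-qz}\,X(z)\right).
\end{gather*}
The factor $1-z$ cancels. So the only denominators in \eqref{eq:kernel} are $1-q$, $1-\xi$, $1-qz$, $1-\xi z$ and $1-q\xi z$. The last one occurs to the first power, and its coefficient in the partial fraction expansion is
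\[
(1-q)\,X_1^*\!\left(\frac1{q\xi}\right)=-\frac{(1-q)\,q\,\xi}{(1-\xi)^3}.
\]
Applying $\frac1{i!}\partial_\xi^i$ to \eqref{eq:kernel} gives the image under $\mathcal K$ of the sequence with generating function $z^i/(1-\xi z)^{i+1}$. The residues of $q,\dots,q^b$ are distinct, so taking partial fractions preserves integrality. By induction on $j\le b$, the function $\hat E_j$ is a unit times $1/(1-q^jz)$, plus an integral combination of functions $z^i/(1-q^lz)^{i+1}$ with $1\le l<j$. Now set $j=b$ and $z=1$.

\medskip
\noindent\emph{Step 3. Reaching the comb.}
Expand $u_n(\{0\})$ into paths using \eqref{eq:DP}, and measure time by the weight lost. A set with $b$ or more blocks cannot occur before time $3b-3$. If it occurs at that time, then all births and deaths so far have raised the height, and the set is $C$. Let $\alpha$ be the total contribution of these initial segments. We claim that $\alpha$ is a unit.

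Let $F_j(T)$ be the coefficient of $\eps^j$ in $\PP(A_T=\{0,2,\dots,2j\})$, and let $\hat F_j(z)=\sum_TF_j(T)z^T$. Then $\hat F_{b-1}(1)=\alpha/\pi$. In a history counted by $F_{j+1}(T)$, rows $1$ and $2$ are entered in columns $c_1\le c_2$. Row $1$ then dies after a column $c_3$ with $c_2\le c_3<T$, and is not entered again. So
\[
F_{j+1}(T)=\sum_{c_1,c_2,c_3}(1-q)^2\,q^{\,c_2+T-1-c_3}\,F_j(T-c_2),
\]
which gives
\[
\hat F_{j+1}(z)=\frac{1-q}{(1-qz)^2}\bigl(\hat F_j(z)-\hat F_j(qz)\bigr),\qquad\hat F_0(z)=\frac1{1-qz}.
\]
Iterating writes $\hat F_{b-1}(1)$ as a sum of $2^{b-1}$ terms. One is a unit divided by $\pi$, and the others are units. This proves the claim.

\medskip
\noindent\emph{Step 4. The valuation.}
Stop each path as soon as the weight is at most $3b-2$. If $n<3b-2$, all factors are integral. Let $n=3b-2+m$. Every step then starts at a set with fewer than $2b$ blocks. A factor of valuation $-v(\pi)$ can occur only at the $2m+1$ times from $3b-3$ to $3b-3+2m$.

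The paths with $2m+1$ such factors are at $C$ at time $3b-3$. They then return to a comb by $2m$ single births and deaths, through sets with $b$ blocks. Each of these steps moves one wall. Since $m<b$, the final comb is $C$ itself. The lower wall of a block can only move up, so the lower walls do not move at all. Hence only the topmost wall moves, and it follows a Dyck path. These paths contribute
\[
\alpha\cdot\frac1{m+1}\binom{2m}m\left(\frac{(1-q)\,q^{2b}}{\pi^2}\right)^{m}u_{2b-1}(C).
\]
By Steps 1--3 this has valuation $-(2m+1)v(\pi)$. All other paths have larger valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:percolation}]
Suppose the series is differentially algebraic, and apply Lemma \ref{lem:hurwitz} with $K=\QQ(q)$. Fix $m$, let $v$ be as in Proposition \ref{prop:DP}, and put $N=3b-2$. If $b$ is large and $E$ is integral, then $P(N),\dots,P(N+m)$ are nonzero and
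\begin{equation}\label{eq:contradiction}
2m+1\le\sum_{i=0}^mv\bigl(P(N+i)\bigr).
\end{equation}

Suppose $q$ is transcendental. Let $b$ be a large prime, and let $v$ be the valuation given by the $b$-th cyclotomic polynomial. Each $P(N+i)$ is a rational function of $q$ of bounded degree, so it is a unit. This contradicts \eqref{eq:contradiction}.

Suppose $q$ is algebraic of degree $D$. Let $v$ lie over a large prime $p$, so that $v(p)=1$. Then $b<p^D$, and $b\to\infty$ as $p\to\infty$, because $q$ is not a root of unity. After multiplication by a fixed integer, each $P(N+i)$ is a nonzero algebraic integer whose norm is at most $p^{c}$ in absolute value. Here $c$ depends only on $D$ and $P$. So $v(P(N+i))\le c$. The reduction of $P$ is nonzero and $p>m$, so at most $\deg P$ of the terms in \eqref{eq:contradiction} are positive. Thus $2m+1\le c\deg P$. This fails for large $m$.
\end{proof}

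\section{Explicit computations}\label{sec:computations}

\subsection{The residue of the word $L020R$.}
Put $x=1/s$, $x'=1/(s+1)=x/(1+x)$ and $y=1/t$. Write $\phi_w=\br{Lw}$ and $T_w=\br{LwR}$. Table \ref{tab} lists the functions $\phi_w$ that we need. Its middle column is the right side of \eqref{eq:Ext3}, with the constants of Example \ref{ex:constants} and $\br L=x$ inserted. To obtain $\phi_w$, multiply the middle column by $x'$ in the starred rows and by $x$ in the others.

\begin{table}[ht]
\small
\[
\begin{array}{l|l|l}
w&k(Lw)\,\phi_w&\phi_w\\ \hline
1&1+x&(1,1)\\
0&\phi_1&(0,1,1)\\
11&2+x+\phi_1&(2,2,1)\\
10&2+\phi_{11}&(2,2,2,1)\\
00&\phi_{10}&(0,2,2,2,1)\\
01^*&2+\phi_0+2\phi_{11}&(2,2,3)\\
12&-4-2x+\phi_{10}-2\phi_{11}&(-4,-4,-2,0,1)\\
02^*&-8+2\phi_{12}+\phi_{00}-2\phi_{01}&(-9,-3,-7,-1,3)+x'\\
111&5+2x+\phi_1+\phi_{11}&(5,5,3,1)\\
110&7+2x+\phi_{111}&(7,7,5,3,1)\\
100&7+\phi_{110}&(7,7,7,5,3,1)\\
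000&\phi_{100}&(0,7,7,7,5,3,1)\\
101^*&7+2x+\phi_{10}+2\phi_{111}&(7,7,5,3)\\
011^*&7+\phi_0+\phi_{01}+2\phi_{111}&(7,5,8,2)\\
010^*&14+2\phi_{110}+\phi_{011}&(14,7,12,6,2)\\
001^*&7+\phi_{00}+\phi_{101}+\phi_{011}&(9,5,9,6,1)-2x'\\
121&-11-4x+\phi_{12}+\phi_{101}-2\phi_{111}&(-11,-11,-7,-3,1,1)\\
120&-26-8x+\phi_{121}+\phi_{100}-2\phi_{110}&(-26,-26,-18,-10,-4,2,2)\\
021^*&-26+\phi_{02}+2\phi_{121}+\phi_{001}-2\phi_{011}&(-25,-11,-19,-9,4,2)-x'-x'^2\\
020^*&-80+2\phi_{120}+\phi_{021}+\phi_{000}-2\phi_{010}&(-80,-25,-45,-27,-7,4,5)-x'^2-x'^3
\end{array}
\]
\caption{The functions $\phi_w$. A vector $(c_1,c_2,\dots)$ stands for $\sum_{i\ge1}c_ix^i$.}
\label{tab}
\end{table}

\begin{proof}[Proof of Lemma \ref{lem:residue}]
Let $\bar f$ be obtained from $f$ by exchanging $s$ and $t$, and let $\Sigma f=f+\bar f$. The recursion \eqref{eq:Ext3} gives
\begin{align*}
H&=\Sigma(2T_{120}+\phi_{020})+T_{000}-2T_{010},\\
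(s+t)\,T_{120}&=2T_{121}+T_{100}-2T_{110}+\bar\phi_{021}+x\bar\phi_{02}+\phi_{120},\\
(s+t-1)\,T_{121}&=T_{101}-2T_{111}+\Sigma(\phi_{121}+y\phi_{12}),\\
(s+t)\,T_{000}&=\Sigma(T_{100}+\phi_{000}),\\
(s+t)\,T_{100}&=T_{110}+T_{101}+\bar\phi_{001}+x\bar\phi_{00}+\phi_{100},\\
(s+t)\,T_{110}&=2T_{111}+\bar\phi_{011}+x\bar\phi_{01}+\phi_1\bar\phi_0+\phi_{110},\\
(s+t)\,T_{101}&=2T_{111}+\Sigma(\phi_{101}+y\phi_{10}),\\
(s+t-1)\,T_{111}&=\Sigma(\phi_{111}+y\phi_{11})+\phi_1\bar\phi_1.
\end{align*}
Lemma \ref{lem:local}, with $R$ replaced by $10R$, gives
\[
T_{010}=2T_{110}+x^3\bar\phi_{01}+x\bar\phi_{010}-(2x+x^2)\bar\phi_{011}.
\]
These formulas and Table \ref{tab} prove the first assertion.

Now put $s+t=-1$ and eliminate the $T_w$, using $2T_{010}=\Sigma T_{010}$ and $\bar\phi_1=y+y^2$. The result is $H=\Sigma(\Phi_0+y\Phi_1+y^2\Phi_2+y^3\Phi_3)$, where
\begin{align*}
\Phi_0&=24\phi_{111}-10\phi_{101}-5\phi_{011}-5\phi_{110}+3\phi_{001}+3\phi_{100}\\
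&\qquad+4\phi_{121}-2\phi_{021}-2\phi_{120}+\phi_{020}-\phi_{000}\\
&=(6,24,-1,-6,-1)-4x'+x'^2-x'^3,\\
\Phi_1&=24\phi_{11}+12\phi_1-10\phi_{10}-5\phi_{01}-5\phi_0+3\phi_{00}+4\phi_{12}-2\phi_{02}-\phi_{010}+2\phi_{011}\\
&=(32,24,0,-4,-1)-2x',\\
\Phi_2&=12\phi_1-5\phi_0+\phi_{011}=(19,12,3,2),\\
\Phi_3&=-\phi_{01}=(-2,-2,-3).
\end{align*}
On this line $x'=-y$ and $x+y=-z$, where $z=xy$. The power sums $\Sigma x^i$ for $i=1,\dots,5$ are
\[
-z,\qquad z^2-2z,\qquad-z^3+3z^2,\qquad z^4-4z^3+2z^2,\qquad-z^5+5z^4-5z^3.
\]
Therefore
\begin{align*}
\Sigma\Phi_0&=-60z+13z^2+29z^3-11z^4+z^5,&\Sigma(y^2\Phi_2)&=5z^2-7z^3+2z^4,\\
\Sigma(y\Phi_1)&=60z-22z^2-14z^3+8z^4-z^5,&\Sigma(y^3\Phi_3)&=4z^2-6z^3.
\end{align*}
The total is $H=2z^3-z^4$. Substituting $z=-1/(s(s+1))$ gives $\kappa(s)$.
\end{proof}

\subsection{The prime $3$.}
For $p=3$ the critical word is $10201$, and \eqref{eq:Ext3} gives $\br{10201}=-4835/12$. Thus $3\br{10201}\equiv1\equiv\kappa(1)\pmod3$, as in Proposition \ref{prop:exit}. The lighter word $10101$ also has three blocks, but its value $122$ is integral, as Lemma \ref{lem:local} requires. Counting direct paths gives $\alpha(C)=21$, $\alpha(C_1)=56$ and $\alpha(C_2)=85/2$, in agreement with Lemma \ref{lem:entry}. Here $N=8$, and \eqref{eq:Ext4} with $m=1$ shows that $v_3(a_9)=-2$.

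\section{Further directions and open problems}\label{sec:open}

We end with some questions that our arguments leave open.

\begin{itemize}
\item Is the survival probability of the contact process on $\ZZ^d$ differentially transcendental for $d\ge2$? There $2k(A)$ is replaced by the edge perimeter of $A$. Many shapes then play the role of the comb, and one must show that their contributions do not cancel.
\item Theorem \ref{thm:percolation} concerns the lines on which $q$ is constant. It says nothing about the isotropic line $q=\eps$. On that line the series has integer coefficients, so denominators give no information.
\item Our proof does not determine $\alpha(C_1)$ modulo $p$. For $p\equiv1\pmod4$, the numerator of $\kappa$ can vanish modulo $p$. What is the first index $n$ with $v_p(a_n)<0$, for each odd prime $p$?
\item Theorem \ref{thm:contact} does not exclude difference equations, such as the one satisfied by the Gamma function. Does $\theta$ satisfy any functional equation of that kind?
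\end{itemize}

\end{document}
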